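\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title[Lattices of cycles on Fermat varieties]{The minimum of the lattice of algebraic cycles on a Fermat variety of degree $q+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
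In this paper, we compute the minimum of the lattice of primitive algebraic $m$-cycles on the Fermat variety of degree $q+1$ and dimension $2m$ in characteristic $p$. It is $2(q-1)q^{m-1}$ for every power $q$ of $p$ and every $m\geq 1$. We also characterize the classes of linear subspaces by their degree and self-intersection, and we deduce the isometry group of the lattice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{Shi}, Shimada studied a family of positive definite lattices which come from algebraic cycles on Fermat varieties of degree $q+1$ in characteristic $p$, where $q$ is a power of $p$. By an observation of Tate and Thompson (\cite{Tat}), the middle cohomology of such a variety of even dimension is spanned by algebraic classes. Shimada showed for every $q$ that the linear subspaces span a lattice of full rank whose discriminant is a power of $p$. His finer results concern the case $q=2$, where the lattices can be described by codes. In that case, the first two members of the family are the root lattice $E_6$ and the laminated lattice of rank $22$. The third is a very dense lattice of rank $86$ and minimum $8$.

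These lattices lie in Weil representations of finite unitary groups. Lattices in Weil representations were studied by Gross in \cite{Gro}, and Dummigan and Tiep gave lower bounds for the minima of certain symplectic and unitary families in \cite{DT}. The rank grows exponentially in such a family, so the exact minimum is soon beyond the reach of computation. To our knowledge, no formula for the minimum of Shimada's lattices has been given for general $q$. The purpose of this paper is to prove one, in every dimension.

Let us state the results precisely. Let $K$ be an algebraically closed field of characteristic $p$, where $p=2$ is allowed. We put $d=q+1$, and for $m\geq 1$ we consider the smooth hypersurface
\begin{equation*}
X:\quad t_0^{q+1}+t_1^{q+1}+\dots+t_{2m+1}^{q+1}=0
\end{equation*}
in $\BP^{2m+1}_K$, with hyperplane class $h$. Let $N$ be the group of $m$-cycles on $X$ modulo numerical equivalence, and let $L\subset N$ be the subgroup of classes of degree $0$. With $(-1)^m$ times the intersection form, $L$ is a positive definite lattice of rank $(q^{2m+2}+q)/(q+1)$. Shimada's lattice is the sublattice $L_{\lin}$ of those elements of $L$ which are integral combinations of linear subspaces. The \emph{minimum} of a lattice is the least value of $\langle v,v\rangle$ for $v\neq0$.

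\begin{theorem}\label{thm:A}(Theorem \ref{thm:main})
For all $q$ and all $m\geq1$, the minimum of $L$ and the minimum of $L_{\lin}$ are both equal to
\begin{equation*}
2(q-1)q^{m-1}.
\end{equation*}
\end{theorem}

For $q=2$ and $m=1,2,3$, we recover the minima $2,4,8$ of the three lattices above. The proof works for cycles of any degree, and it gives the following sharp form of the Hodge index inequality on $X$.

\begin{theorem}\label{thm:B}(Theorem \ref{thm:main})
Let $Z$ be an $m$-cycle on $X$ which is not numerically equivalent to a multiple of $h^m$. Let $k\in\{0,\dots,q\}$ be the residue of $\deg Z$ modulo $d$. Then
\begin{equation*}
(-1)^m\Big(Z\cdot Z-\frac{(\deg Z)^2}{d}\Big)\geq
\begin{cases}
2(q-1)q^{m-1} & \text{if } k=0,\\
q^{m}k(d-k)/d & \text{if } k\neq 0.
\end{cases}
\end{equation*}
For each $k$, equality holds for some combination of linear subspaces.
\end{theorem}

For $m=1$, this is a version of the classical bounds of Halphen and Noether (see \cite{GP}, \cite{Har}, \cite{Hart}), and we do not regard that case as new. For $k=1$, we determine all cases of equality.

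\begin{theorem}\label{thm:C}(Theorem \ref{thm:linear}, Theorem \ref{thm:aut})
\begin{enumerate}
\item An $m$-cycle on $X$ is numerically equivalent to a linear subspace if and only if it has degree $1$ and self-intersection $(1-(-q)^{m+1})/d$.
\item The isometry groups of $L$ and $L_{\lin}$ are both isomorphic to
\begin{equation*}
\{\pm1\}\times \mathrm{P\Gamma U}_{2m+2}(q).
\end{equation*}
\end{enumerate}
\end{theorem}

We do not classify the cases of equality for $k=0$, so the kissing number of $L$ is not determined here.

Now, let us explain the method. The equation of $X$ is a hermitian form over $\BF_{q^2}$. Each totally isotropic subspace $S$ is the vertex of a cone in $X$ over a smaller Fermat variety, and this cone allows us to restrict a class $v$ to the smaller variety. Let $n_v(S)$ be the norm of the restriction. We want to prove that the minimum is multiplied by $q$ when $m$ increases by one. Averaging $n_v$ over all isotropic points loses too much, since the factor is slightly less than $q$ and some restrictions may vanish. We use the following three facts instead.

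\begin{enumerate}
\item If $S\subset S'$ has codimension $2$, then the sum of $n_v$ over the $q^2+1$ intermediate subspaces is $q(n_v(S)+n_v(S'))$.
\item If $v\in L$ has nonzero intersection number with a maximal linear subspace $z$, then no restriction along a subspace of $z$ vanishes. On a suitable flag in $z$, the identity in (1) shows that the loss in the induction is divided by at least $q$ at each step.
\item The lattice $L$ is even. Hence a loss which is smaller than $2$ cannot occur at all.
\end{enumerate}

The paper is organized as follows. In Section \ref{sec:lattices}, we introduce the lattices and prove the parity statement. In Section \ref{sec:restriction}, we define the restrictions and study their norms along flags. In Section \ref{sec:minimum}, we prove Theorem \ref{thm:A} and Theorem \ref{thm:B}, first for surfaces and then in general. In Section \ref{sec:linear}, we prove Theorem \ref{thm:C}. In Appendix \ref{appendix}, we transfer Theorem \ref{thm:B} to complex Fermat varieties of degree $q+1$.

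\section{Fermat varieties and their lattices of cycles}\label{sec:lattices}

In this section, we fix notation and collect the properties of the lattices that we will need. From now on, we write $r=m+1$, and we allow $r=1$.

\subsection{The variety $X(V)$ and its linear subspaces}

Let $V$ be a nondegenerate hermitian space of dimension $2r$ over $\BF_{q^2}$. We call $r$ the \emph{rank} of $V$. We extend the form to $V\otimes K$ so that it is linear in the first variable and $q$-linear in the second. Let $X(V)\subset\BP(V\otimes K)$ be the hypersurface of isotropic vectors. In an orthonormal basis, it is the Fermat variety of degree $d$ and dimension $2m$.

The dimension of a subspace of $V$ always means its dimension as a vector space. Totally isotropic subspaces of dimension $1$, $2$ and $r$ are called \emph{points}, \emph{lines} and \emph{generators} of $V$. A totally isotropic subspace of dimension $r-1$ lies in exactly $d$ generators, and we say that these form a \emph{pencil}.

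Let $N(V)$ be the group of $m$-cycles on $X(V)$ modulo numerical equivalence. We put $\eta=h^m$ and $\deg v=v\cdot\eta$, so that $\deg\eta=d$. A generator $x$ gives an $m$-dimensional linear subspace of $X(V)$, and we denote its class again by $x$. If $r=1$, then $X(V)$ consists of $d$ points and $N(V)=\BZ^d$.

\begin{lemma}\label{lem:basic}$\quad$
\begin{enumerate}
\item Every $m$-dimensional linear subspace of $X(V)$ comes from a generator.
\item The sum of the generators in a pencil is $\eta$.
\item If $x,y$ are generators and $j=\dim(x\cap y)$, then $x\cdot y=(1-(-q)^j)/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are well known, and we recall the arguments.

(1) Let $U\subset K^{2r}$ be a subspace of dimension $r$ on which $\sum t_i^{q+1}$ vanishes. Expanding this equation on $au+bw$ gives $\sum u_iw_i^q=0$ for all $u,w\in U$. Hence the Frobenius image $U^{(q)}$ is the orthogonal complement of $U$ for the standard bilinear form. Applying this twice, we get $U^{(q^2)}=U$, so $U$ is defined over $\BF_{q^2}$.

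(2) The pencil through $S$ is the section of $X(V)$ by $\BP(S^{\perp}\otimes K)$, which has codimension $m$.

(3) We may assume that $j\geq1$. The two subspaces meet in $\BP^{j-1}$, and the excess bundle has total Chern class $(1+h)^j/(1+dh)$ (see \cite[Section 6.3]{Ful}). The coefficient of $h^{j-1}$ is $(1-(1-d)^j)/d$.
\end{proof}

\subsection{The lattices}

Let $N_{\lin}(V)\subset N(V)$ be the subgroup spanned by the generators. We use the following theorem, which is obvious when $r=1$.

\begin{theorem}\label{thm:shimada}(\cite{Shi})
The rank of $N_{\lin}(V)$ is the middle Betti number of $X(V)$. In particular, $N_{\lin}(V)$ has finite index in $N(V)$. Its discriminant is a power of $p$ up to sign, and $(-1)^m$ times the intersection form is positive definite on its classes of degree $0$.
\end{theorem}

\begin{definition}
We put $\Lambda(V)=N(V)/\BZ\eta$ and $E(V)=\Lambda(V)\otimes\BQ$, with the form
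\begin{equation*}
\langle v,w\rangle=(-1)^{r-1}\Big(v\cdot w-\frac{\deg v\,\deg w}{d}\Big).
\end{equation*}
We call $\|v\|^2=\langle v,v\rangle$ the \emph{norm} of $v$. For $0\leq k\leq q$, we denote by $\Lambda_k(V)\subset\Lambda(V)$ the image of the classes whose degree is congruent to $k$ modulo $d$.
\end{definition}

The group $\Lambda(V)$ is torsion free, since $\eta\cdot x=1$ for a generator $x$. The projection identifies the lattice $L$ of the introduction with $\Lambda_0(V)$, and the sets $\Lambda_k(V)$ are its cosets. By Theorem \ref{thm:shimada}, the space $E(V)$ is positive definite and is spanned by the generators. By Lemma \ref{lem:basic}, the sum of a pencil is zero in $E(V)$, and
\begin{equation}\label{eq:gram}
\langle x,y\rangle=\frac{(-1)^r(-q)^{\dim(x\cap y)}}{d}
\end{equation}
for all generators $x,y$.

\begin{definition}
For $r\geq2$, we define
\begin{equation*}
\mu_r(0)=2(q-1)q^{r-2},\qquad \mu_r(k)=\frac{q^{r-1}k(d-k)}{d}\quad(1\leq k\leq q).
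\end{equation*}
\end{definition}

Thus $\mu_{r+1}(k)=q\mu_r(k)$ for every $k$, and $\mu_r(1)=q^r/d$.

\begin{lemma}\label{lem:attained}
Let $r\geq2$. For each $k$, there is an integral combination of generators in $\Lambda_k(V)$ of norm $\mu_r(k)$.
\end{lemma}

\begin{proof}
We use \eqref{eq:gram}. If $\dim(x\cap y)=r-2$, then $\|x-y\|^2=2(q^r-q^{r-2})/d=\mu_r(0)$. For $k\geq1$, the sum of $k$ distinct generators in a pencil has norm $(kq^r-k(k-1)q^{r-1})/d=\mu_r(k)$.
\end{proof}

\subsection{Parity}

The next lemma is a case of Wu's formula. We give a proof by Adams operations, because we need it for all algebraic cycles, also when $p=2$.

\begin{lemma}\label{lem:parity}
The lattice $\Lambda_0(V)$ is even. If $r\geq2$ and $v\in\Lambda_k(V)$, then $\|v\|^2\in\mu_r(k)+2\BZ$.
\end{lemma}

\begin{proof}
Let $u=\sum a_iZ_i$ be an $m$-cycle of degree $0$ on $X=X(V)$. The Hilbert polynomial of $\sum a_i[\CO_{Z_i}]\in K_0(X)$ is integer valued and has degree less than $m$. Hence it is an integral combination of the Hilbert polynomials of linear subspaces of dimension less than $m$, and $X$ contains such subspaces. Subtracting their structure sheaves, we obtain $\xi\in K_0(X)$ such that
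\begin{equation*}
\ch(\xi)=u+(\text{terms of higher codimension}),\qquad \chi(\xi(n))=0\quad\text{for all }n\in\BZ.
\end{equation*}
Since $X$ is a hypersurface, $\td(X)$ is a polynomial in $h$ with constant term $1$. Therefore, the Riemann--Roch theorem gives $\ch_j(\xi)\cdot h^{2m-j}=0$ for every $j$. As $\ch_j(\psi^2\xi)=2^j\ch_j(\xi)$, it also gives $\chi(\psi^2\xi)=0$. The identity $\xi^2=\psi^2\xi+2\lambda^2\xi$ now shows that
\begin{equation*}
u\cdot u=\chi(\xi^2)=2\chi(\lambda^2\xi)\in2\BZ.
\end{equation*}

For the second assertion, write $v=w+u$ with $w$ as in Lemma \ref{lem:attained} and $u\in\Lambda_0(V)$. Then $\langle w,u\rangle\in\BZ$, and so $\|v\|^2-\|w\|^2=2\langle w,u\rangle+\|u\|^2$ is even.
\end{proof}

\section{Restrictions of cycles and their norms}\label{sec:restriction}

In this section, we attach to a class $v$ a function $n_v$ on totally isotropic subspaces. We prove two identities for $n_v$, and then we derive two inequalities along a flag.

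\subsection{Cones and restrictions}

Let $S\subset V$ be totally isotropic of dimension $s<r$. Then $V_S=S^\perp/S$ is a hermitian space of rank $r-s$, and its generators are the spaces $y/S$ for the generators $y\supset S$ of $V$. The preimage in $S^\perp\otimes K$ of a point of $X(V_S)$ defines a $\BP^s$ in $X(V)$. These spaces form a $\BP^s$-bundle $\pi:Y\rightarrow X(V_S)$, which comes with a morphism $\iota:Y\rightarrow X(V)$.

\begin{definition}
We define the \emph{cone map} and the \emph{restriction map} by
\begin{equation*}
C_S=\iota_*\pi^*:N(V_S)\rightarrow N(V),\qquad R_S=\pi_*\iota^*:N(V)\rightarrow N(V_S).
\end{equation*}
\end{definition}

These maps are well defined, since all three varieties are smooth and projective. The projection formula gives $R_Sv\cdot w=v\cdot C_Sw$. For a generator $x$ and any totally isotropic $S$, we write
\begin{equation*}
x^S=(x\cap S^\perp)+S.
\end{equation*}
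This is a generator which contains $S$.

\begin{lemma}\label{lem:restriction}
The maps $C_S$ and $R_S$ preserve $\eta$ and the degree. In particular, they induce maps between $E(V_S)$ and $E(V)$, and $R_S\Lambda_k(V)\subset\Lambda_k(V_S)$. The induced maps have the following properties.
\begin{enumerate}
\item $\langle R_Sv,w\rangle=(-1)^s\langle v,C_Sw\rangle$ and $\|C_Sw\|^2=q^s\|w\|^2$.
\item $R_Sx=(-q)^{\dim(x\cap S)}\,(x^S/S)$ for every generator $x$.
\item $R_{S'}=R_{S'/S}R_S$ if $S\subset S'$ and $\dim S'<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction, $C_S(y/S)=y$ for every generator $y\supset S$. Since the generators span rationally, $C_S$ preserves the degree. It preserves $\eta$ by Lemma \ref{lem:basic} (2). The projection formula gives the same two statements for $R_S$, as well as the first formula in (1). The second formula follows from \eqref{eq:gram}.

For $y\supset S$, we have $x^S\cap y=(x\cap y)+S$. Therefore
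\begin{equation*}
\dim\big((x^S\cap y)/S\big)=\dim(x\cap y)-\dim(x\cap S).
\end{equation*}
By (1) and \eqref{eq:gram}, the two sides of (2) have the same inner product with every $y/S$, so they are equal. Finally, $C_{S'}=C_SC_{S'/S}$ holds on generators, and (3) is its adjoint.
\end{proof}

\begin{definition}
Let $v\in E(V)$. For a totally isotropic subspace $S$ of dimension $s<r$ and for a generator $z$, we put
\begin{equation*}
\begin{array}{ll}
n_v(S)=\|R_Sv\|^2,\qquad & T_Sv=C_SR_Sv,\\[2pt]
n_v(z)=d\langle v,z\rangle^2, & T_zv=(-1)^rd\langle v,z\rangle z.
\end{array}
\end{equation*}
\end{definition}

In particular, $n_v(0)=\|v\|^2$. By Lemma \ref{lem:restriction} and \eqref{eq:gram}, the formulas
\begin{equation}\label{eq:T}
T_Sx=(-q)^{\dim(x\cap S)}x^S,\qquad n_v(S)=(-1)^{\dim S}\langle T_Sv,v\rangle
\end{equation}
hold for all totally isotropic $S$, including generators. Also, we have
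\begin{equation}\label{eq:trans}
n_{R_Sv}(S'/S)=n_v(S')\qquad(S\subset S',\ \dim S<r).
\end{equation}

\subsection{Two identities}

\begin{proposition}\label{prop:line}
Let $S\subset S'$ be totally isotropic with $\dim(S'/S)=2$. For every $v\in E(V)$, we have
\begin{equation*}
\sum_{S\subsetneq U\subsetneq S'}n_v(U)=q\big(n_v(S)+n_v(S')\big).
\end{equation*}
The sum has $q^2+1$ terms.
\end{proposition}

\begin{proof}
By \eqref{eq:trans}, we may assume that $S=0$ and that $S'=\ell$ is a line. By \eqref{eq:T}, it is enough to show that
\begin{equation}\label{eq:operator}
\sum_{P\subset\ell}T_Px=-qx-qT_\ell x
\end{equation}
for every generator $x$, where $P$ runs over the points of $\ell$. There are three cases.

\textbf{Case 1.} $\ell\subset x$. Both sides are equal to $-q(q^2+1)x$.

\textbf{Case 2.} $\ell\cap x$ is a point $P_0$. For $P\neq P_0$, we have $x\cap P^\perp=x\cap\ell^\perp\supset P_0$, and hence $x^P=x^\ell$. Both sides are equal to $-qx+q^2x^\ell$.

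\textbf{Case 3.} $\ell\cap x=0$. Put $y=x^\ell$. We have to show that
\begin{equation*}
D=qx+qy+\sum_{P\subset\ell}x^P
\end{equation*}
is zero in $E(V)$. All generators in this sum contain $W=x\cap\ell^\perp$, which has dimension $r-2$. Using $C_W$, we may therefore assume that $r=2$ and $y=\ell$. Then $V=x\oplus y$ and $x^P=(x\cap P^\perp)\oplus P$. Since the pairing between $x$ and $y$ is perfect, the lines $x^P$ are pairwise disjoint, and each of them meets both $x$ and $y$. Every line has self-intersection $1-q$, so
\begin{equation*}
D\cdot x=D\cdot y=q(1-q)+q^2+1=d,\qquad D\cdot x^P=2q+(1-q)=d.
\end{equation*}
Since $\deg D=d^2$, we get $D\cdot D=d^3=(\deg D)^2/d$. Hence $\|D\|^2=0$, and $D=0$ in $E(V)$.
\end{proof}

The second identity is needed only in Section \ref{sec:linear}.

\begin{lemma}\label{lem:mean}
For $r\geq2$ and $v\in E(V)$, the mean of $n_v(P)$ over all points $P$ of $V$ is
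\begin{equation*}
\frac{q+q^{2r-2}}{1+q^{2r-1}}\,\|v\|^2.
\end{equation*}
\end{lemma}

\begin{proof}
Fix a generator $x$. It has $\nu=(q^{2r}-1)/(q^2-1)$ points and $\nu$ hyperplanes. Each hyperplane lies in $q$ other generators $y$, whose sum is $-x$ in $E(V)$. For such a $y$, the points $P\not\subset x$ with $x^P=y$ are the $q^{2r-2}$ points of $y$ outside $x$. Therefore $V$ has $\nu(1+q^{2r-1})$ points, and
\begin{equation*}
\sum_PT_Px=-\nu(q+q^{2r-2})x.
\end{equation*}
Thus $\sum_PT_P$ is a scalar on $E(V)$, and the lemma follows from \eqref{eq:T}.
\end{proof}

\subsection{Inequalities along a flag}

\begin{proposition}\label{prop:flag}
Let $v\in E(V)$, and let $z$ be a generator with $\langle v,z\rangle\neq0$. There is a complete flag
\begin{equation*}
z=S_0\supset S_1\supset\dots\supset S_r=0
\end{equation*}
such that the numbers $b_i=n_v(S_i)$ are all positive and satisfy
\begin{align}
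qb_0-b_1&\geq q^{r-1}(qb_{r-1}-b_r),\label{eq:flag1}\\
b_r&>q^{r-2}(qb_1-b_0).\label{eq:flag2}
\end{align}
\end{proposition}

\begin{proof}
For $S\subsetneq z$, we have $\langle R_Sv,z/S\rangle=\pm\langle v,z\rangle\neq0$. So $n_v$ is positive on all subspaces of $z$.

Choose the flag so that $b_0+\dots+b_r$ is as small as possible. For $1\leq i\leq r-1$, the subspace $S_i$ then minimizes $n_v$ among the $q^2+1$ subspaces between $S_{i+1}$ and $S_{i-1}$. Hence Proposition \ref{prop:line} gives
\begin{equation*}
(q^2+1)b_i\leq q(b_{i-1}+b_{i+1}).
\end{equation*}
We can write this inequality in two ways:
\begin{equation*}
qb_{i-1}-b_i\geq q(qb_i-b_{i+1}),\qquad qb_{i+1}-b_i\geq q(qb_i-b_{i-1}).
\end{equation*}
Iterating the first one gives \eqref{eq:flag1}. Iterating the second one gives $qb_r-b_{r-1}\geq q^{r-1}(qb_1-b_0)$, and \eqref{eq:flag2} follows because $b_{r-1}>0$.
\end{proof}

\section{The minimum in each coset}\label{sec:minimum}

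In this section, we prove the following theorem. Together with Lemma \ref{lem:attained}, it gives Theorem \ref{thm:A} and Theorem \ref{thm:B}.

\begin{theorem}\label{thm:main}
Let $V$ have rank $r\geq2$, and let $0\leq k\leq q$. Then $\|v\|^2\geq\mu_r(k)$ for every nonzero $v\in\Lambda_k(V)$.
\end{theorem}

\subsection{The case of $r=2$}

Here the statement holds for every smooth surface in $\BP^3$. The argument is classical in spirit: Step 2 below is the connectedness of the numerical character, as in Gruson and Peskine \cite{GP}. We include a full proof, since we need arbitrary divisors in positive characteristic.

\begin{proposition}\label{prop:surface}
Let $X\subset\BP^3_K$ be a smooth surface of any degree $d\geq3$. Let $D$ be a divisor on $X$ of degree $k$, where $0\leq k<d$, and assume that $\CO_X(D)$ is not trivial. Then
\begin{equation*}
\frac{k^2}{d}-D\cdot D\geq
\begin{cases}
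2(d-2) & \text{if } k=0,\\
(d-1)k(d-k)/d & \text{if } k\neq0.
\end{cases}
\end{equation*}
If $k=1$ and equality holds, then $D$ is linearly equivalent to a line.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We find an integral plane section $C$ such that $\CL=\CO_X(D)|_C$ is not trivial. If $k\neq0$, any smooth plane section will do. So let $k=0$.

A plane section which is not integral contains an integral plane curve $\Gamma$ of degree $e\leq d-2$. By adjunction,
\begin{equation*}
\Gamma\cdot\Gamma=e(e-3)-e(d-4)=e(e+1-d)<0.
\end{equation*}
Two distinct curves of this kind cannot be algebraically equivalent. Since their Hilbert polynomials lie in a finite set, there are only finitely many of them. The planes which contain one of them lie on finitely many lines of the dual projective space. Hence a general pencil of plane sections has only integral members, and its base locus consists of $d$ reduced points.

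Blow up these points to obtain a fibration over $\BP^1$ with integral fibers. If $\CO_X(D)$ were trivial on every fiber, its pullback would come from a line bundle on $\BP^1$. This line bundle would be trivial, because an exceptional curve is a section. Then $\CO_X(D)$ would be trivial, contrary to the assumption.

\textbf{Step 2.} Let $f:C\rightarrow\BP^1$ be the projection from a point of the plane outside $C$. It is finite and flat of degree $d$, and we write
\begin{equation*}
f_*\CL=\bigoplus_{i=1}^d\CO(a_i),\qquad a_1\geq\dots\geq a_d.
\end{equation*}
For the trivial bundle, the corresponding sequence is $a^0=(0,-1,\dots,1-d)$. Comparing Euler characteristics, we get $\sum a_i=\sum a_i^0+k$.

We claim that $a_i-a_{i+1}\leq1$ for all $i$. The third coordinate of the plane defines a map $f_*\CL\rightarrow(f_*\CL)(1)$. If $a_i-a_{i+1}\geq2$, this map sends $F=\bigoplus_{j\leq i}\CO(a_j)$ into $F(1)$. Then the generic fiber of $F$ is stable under the function field of $C$. This is impossible, because the generic fiber of $f_*\CL$ has dimension one over that field.

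\textbf{Step 3.} Let $H$ be the hyperplane class. From the restriction sequences for $C\subset X$, we obtain for large $n$
\begin{equation}\label{eq:sections}
\chi(D+nH)=h^0(X,D+nH)\leq\sum_{j\leq n}h^0(C,\CL(j))=\sum_{i=1}^d\binom{n+a_i+2}{2}.
\end{equation}
Equality holds if and only if all the maps $H^0(X,D+jH)\rightarrow H^0(C,\CL(j))$ with $j\leq n$ are surjective. For the zero divisor, we have equality, with $a^0$ in place of $a$. We subtract this equality from \eqref{eq:sections} and use
\begin{equation*}
2\big(\chi(D+nH)-\chi(nH)\big)=D\cdot D+2nk-(d-4)k.
\end{equation*}
The result is $D\cdot D\leq\sum a_i^2-\sum(a_i^0)^2+(d-1)k$.

Let $\overline a$ and $\rho$ be the orthogonal projections of $a$ and $a^0$ to the hyperplane of $\BR^d$ where the coordinates sum to zero. Since $\sum a_i^0=-d(d-1)/2$, the last inequality becomes
\begin{equation}\label{eq:rho}
\frac{k^2}{d}-D\cdot D\geq|\rho|^2-|\overline a|^2.
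\end{equation}

\textbf{Step 4.} We use the root system $A_{d-1}$ in this hyperplane, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$. Then $\rho=\sum\varpi_i$. By Step 2, both $\overline a$ and $\lambda=\rho-\overline a$ are dominant weights.

If $k\neq0$, then $\lambda$ is congruent to $\varpi_{d-k}$ modulo the root lattice, and we put $\lambda_0=\varpi_{d-k}$. If $k=0$, then $\lambda$ is in the root lattice, and we let $\lambda_0=\varpi_1+\varpi_{d-1}$ be the highest root. In this case $\lambda\neq0$. Indeed, otherwise $a=a^0$, so $\CL$ would have degree zero and a nonzero section, and it would be trivial.

In both cases, $\lambda_0$ is the least nonzero dominant weight in its class, so $\lambda-\lambda_0$ is a nonnegative combination of simple roots. Also, $\rho-\lambda_0$ is dominant because $d\geq3$. Therefore
\begin{equation}\label{eq:dominance}
|\rho-\lambda_0|^2-|\overline a|^2=\big(\lambda-\lambda_0,\ (\rho-\lambda_0)+\overline a\big)\geq0.
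\end{equation}
By \eqref{eq:rho}, it follows that $k^2/d-D\cdot D\geq2(\rho,\lambda_0)-|\lambda_0|^2$. The right hand side is $2(d-1)-2$ if $k=0$, and $k(d-k)-k(d-k)/d$ if $k\neq0$. This proves the inequality.

Finally, assume that $k=1$ and that equality holds. Then \eqref{eq:sections} and \eqref{eq:dominance} are equalities. Since $(\alpha_i,\rho-\lambda_0)=1$ for $i\neq d-1$, we have $\lambda=\lambda_0+t\alpha_{d-1}$ for some $t\geq0$. From $(\lambda,\alpha_{d-1})\leq1$, we get $t=0$. Thus $a=a^0+(0,\dots,0,1)$, and $\CL$ has a nonzero section. This section lifts to $X$, so $D$ is linearly equivalent to an effective divisor of degree $1$.
\end{proof}

When $r=2$, every element of $\Lambda_k(V)$ is represented by a divisor of degree exactly $k$. So Proposition \ref{prop:surface} with $d=q+1$ proves Theorem \ref{thm:main} in this case.

\subsection{The case of $r\geq3$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
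We use induction on $r$. Let $r\geq3$, and suppose that $v\in\Lambda_k(V)$ satisfies $0<\|v\|^2<\mu_r(k)$. Let $\gamma$ be the least nonzero value of $|\langle v,z\rangle|$ as $z$ runs over the generators. We apply Proposition \ref{prop:flag} to a generator $z$ which attains this value. Then $b_0=d\gamma^2$ and $b_r=\|v\|^2$.

By Lemma \ref{lem:parity}, we have $b_r\leq\mu_r(k)-2$. On the other hand, $b_{r-1}$ is the norm of a nonzero element of $\Lambda_k(V_{S_{r-1}})$, so $b_{r-1}\geq\mu_{r-1}(k)$ by the induction hypothesis. Hence $qb_{r-1}-b_r\geq2$, and \eqref{eq:flag1} gives
\begin{equation}\label{eq:large}
qb_0-b_1\geq2q^{r-1}\geq2q^2.
\end{equation}

Next, we compute $b_1$. The space $V_{S_1}$ has rank one, so $E(V_{S_1})$ is the hyperplane of $\BQ^d$ where the coordinates sum to zero. The coordinates are the inner products with the $d$ generators. Therefore
\begin{equation}\label{eq:b1}
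b_1=\sum_{y\supset S_1}\langle v,y\rangle^2,\qquad\sum_{y\supset S_1}\langle v,y\rangle=0,
\end{equation}
where $y$ runs over the pencil through $S_1$. Now, we distinguish two cases.

\textbf{Case 1.} $k=0$. The pencil contains $z$, so by \eqref{eq:b1} at least two of the numbers $\langle v,y\rangle$ are nonzero. Hence $b_1\geq2\gamma^2$ and $qb_1-b_0\geq(q-1)\gamma^2$. By \eqref{eq:flag2},
\begin{equation*}
(q-1)q^{r-2}\gamma^2<b_r<2(q-1)q^{r-2}.
\end{equation*}
Since $\gamma$ is a positive integer, we get $\gamma=1$. Then $qb_0-b_1\leq q^2+q-2<2q^2$, which contradicts \eqref{eq:large}.

\textbf{Case 2.} $k\neq0$. None of the numbers $\langle v,y\rangle$ is an integer, so all of them are nonzero. Hence $b_1\geq d\gamma^2=b_0$. By \eqref{eq:flag2},
\begin{equation*}
qb_0-b_1\leq qb_1-b_0<q^{2-r}\mu_r(k)=\frac{qk(d-k)}{d}\leq\frac{q(q+1)}{4}.
\end{equation*}
This also contradicts \eqref{eq:large}, and the theorem is proved.
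\end{proof}

\section{Linear cycles and isometries}\label{sec:linear}

In this section, we find the vectors of minimal norm in $\Lambda_1(V)$. Then we use them to compute the isometry groups.

\subsection{The case of equality for $k=1$}

\begin{theorem}\label{thm:linear}
Let $V$ have rank $r\geq2$. If $v\in\Lambda_1(V)$ has norm $q^r/d$, then $v$ is the class of a generator.
\end{theorem}

Two classes of degree $1$ with the same image in $\Lambda(V)$ are equal. So this theorem and Lemma \ref{lem:basic} give Theorem \ref{thm:C} (1).

\begin{proof}
For $r=2$, this follows from Proposition \ref{prop:surface} and Lemma \ref{lem:basic} (1). Let $r\geq3$, and assume the theorem in rank $r-1$. For a point or a line $S$, we define $c(S)$ by
\begin{equation*}
n_v(S)=(1+c(S))\,\frac{q^{r-\dim S}}{d}.
\end{equation*}
These numbers have the following three properties.
\begin{enumerate}
\item[(a)] For every point $P$, either $c(P)=0$ or $c(P)\geq2dq^{1-r}$. This follows from Theorem \ref{thm:main} and Lemma \ref{lem:parity}.
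\item[(b)] For every line $\ell$, we have $c(\ell)=\sum_{P\subset\ell}c(P)$. This is Proposition \ref{prop:line}.
\item[(c)] If $\ell$ contains a point $P$ with $c(P)=0$, then $c(\ell)$ is $0$ or $q^2-1$. Indeed, $R_Pv$ is a generator by the induction hypothesis, and we apply Lemma \ref{lem:restriction} (2) to it.
\end{enumerate}

By Lemma \ref{lem:mean}, the mean of $c$ over all points is positive. Choose a point $P$ where $c$ takes its least positive value $c_0$. Lemma \ref{lem:mean} for $R_Pv$ shows that there is a line $\ell\supset P$ with
\begin{equation}\label{eq:goodline}
1+c(\ell)\leq(1+c_0)(1+\epsilon),\qquad\text{where }\ \epsilon=\frac{q^2-1}{q^{2r-3}+1}<1.
\end{equation}

Suppose that $c$ is positive at all points of $\ell$. Then $c(\ell)\geq(q^2+1)c_0$ by (b), and \eqref{eq:goodline} gives $(q^2-1)c_0\leq\epsilon$. Hence $c_0<q^{3-2r}\leq q^{1-r}$, which contradicts (a). Therefore (c) applies, and $c(\ell)=q^2-1$.

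Since $r\geq3$, we have $1+\epsilon\leq q^2/(q^2-q+1)$. So \eqref{eq:goodline} gives $c_0\geq q^2-q$, and thus $2c_0>q^2-1=c(\ell)$. By (b) and the choice of $c_0$, the function $c$ vanishes at all other points of $\ell$. We conclude that $c_0=q^2-1$, that is, $n_v(P)=q\|v\|^2$. By \eqref{eq:T} and Lemma \ref{lem:restriction} (1),
\begin{equation*}
\|qv+C_PR_Pv\|^2=q^2\|v\|^2-2q\,n_v(P)+q\,n_v(P)=0.
\end{equation*}
Hence $v=C_Pu$ for some $u\in E(V_P)$, and $\|u\|^2=q^{r-1}/d$.

It remains to see that $u$ is integral. Let $P'$ be a point which is not orthogonal to $P$, and identify both $V_P$ and $V_{P'}$ with $(P+P')^\perp$. By Lemma \ref{lem:restriction} (2), the map $R_{P'}C_P$ is the identity on generators. Therefore $u=R_{P'}v$ lies in $\Lambda_1(V_P)$. By the induction hypothesis, $u$ is a generator, and so is $v$.
\end{proof}

\subsection{The isometry groups}

Let $\mathrm{P\Gamma U}_{2r}(q)$ be the group of semilinear similitudes of $V$ modulo scalars. We use the classical fact that, for $r\geq2$, it is the group of all permutations of the generators which preserve the dimensions of pairwise intersections. In other words, it is the automorphism group of the dual polar graph of $V$ (see \cite[Section 9.4]{BCN}).

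\begin{theorem}\label{thm:aut}
Let $r\geq2$, let $M$ be $N(V)$ or $N_{\lin}(V)$, and let $M_0\subset M$ be the lattice of classes of degree $0$. Then the isometry group of $M_0$ is $\{\pm1\}\times\mathrm{P\Gamma U}_{2r}(q)$.
\end{theorem}

\begin{proof}
Put $\overline M=M/\BZ\eta$. In $E(V)$, we have $M_0\subset\overline M\subset M_0^\vee$, where $M_0^\vee$ is the dual lattice, and $\overline M/M_0\simeq\BZ/d\BZ$. By Theorem \ref{thm:shimada}, $M[1/p]$ is unimodular. Since $M_0$ is a direct summand of the group $M$, it follows that $M_0^\vee/\overline M$ is a $p$-group. Hence
\begin{equation*}
\overline M=\{v\in M_0^\vee\mid dv\in M_0\},
\end{equation*}
and every isometry $g$ of $M_0$ preserves $\overline M$.

We have $\mu_r(k)>q^r/d$ unless $k\equiv\pm1$ modulo $d$. So, by Theorem \ref{thm:main} and Theorem \ref{thm:linear}, the minimal vectors of $\overline M$ are the vectors $\pm x$, where $x$ is a generator. The generators lie in one coset of $M_0$, and their negatives lie in a different coset because $d\geq3$. Thus exactly one of $g$ and $-g$ permutes the generators. By \eqref{eq:gram}, this permutation preserves the dimensions of intersections, so it comes from $\mathrm{P\Gamma U}_{2r}(q)$. It determines the isometry, since the generators span $E(V)$.

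Conversely, a semilinear similitude of $V$ induces an automorphism of the scheme $X(V)$ which is semilinear for a power of the Frobenius automorphism of $K$. It preserves algebraic cycles, linear subspaces, degrees and intersection numbers. Hence it gives an isometry of $M_0$.
\end{proof}

\appendix
\section{Complex Fermat varieties of degree $q+1$}\label{appendix}

In this appendix, we record a consequence in characteristic zero.

\begin{proposition}
Let $q$ be a prime power. Then Theorem \ref{thm:B} also holds for the Fermat variety of degree $d=q+1$ and dimension $2m\geq2$ over $\BC$.
\end{proposition}

\begin{proof}
Every cycle is algebraically equivalent to a cycle defined over a number field, and the Fermat variety has good reduction at the primes above $p$. Specialization preserves degrees and intersection numbers (\cite[Section 20.3]{Ful}). If $Z$ is not numerically a multiple of $h^m$, then it has nonzero intersection number with some cycle of degree $0$, and the same is true of its specialization. So the inequality follows from Theorem \ref{thm:B}.

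For sharpness, consider the linear subspaces $t_{2i}=\zeta_it_{2i+1}$, $0\leq i\leq m$, where $\zeta_i^d=-1$. The formula of Lemma \ref{lem:basic} (3) holds for them, with the same proof. By varying two of the $\zeta_i$ when $k=0$, and one of them when $k\neq0$, we obtain the cycles in the proof of Lemma \ref{lem:attained}.
\end{proof}

\end{document}
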